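\documentclass[10pt,twoside]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Span}{\mathrm{span}\,}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pf}{\mathrm{Pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Automorphism Group of $\GG(1,2n-1)\cap H^2$\\
by Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Piontkowski and Van de Ven determined the automorphism group of a
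general linear section of codimension two of the Grassmannian of lines in
$\PP_{2n-1}$, $n\ge3$.

\noindent We give a short proof of their theorem from the adjunction formula
and elementary projective geometry. The matrix that induces a given
automorphism is read off from two Segre varieties in the section.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A linear section of a Grassmannian of lines is defined by a space of
antisymmetric forms, and every projective transformation that preserves this
space acts on the section. The hard part in finding the automorphism group is
to show that there are no further automorphisms. For the Grassmannian itself
W.-L.\ Chow \cite{C} settled the corresponding question by looking at its
maximal linear subspaces. J.\ Piontkowski and A.\ Van de Ven \cite{PV} computed
the groups of several general sections of small codimension.

\medskip
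This paper gives a simpler proof of the result they single out in their
introduction, \cite[Theorem 3.5]{PV}. Their other cases are not treated here.
Let $H^2$ be a linear subspace of codimension two in the Pl\"ucker space of
$\GG(1,2n-1)$.

\bigskip
\noindent\textbf{Theorem \ref{main}}\ \emph{Let $n\ge3$ and let $H^2$ be
general. There is an exact sequence
\[
1\longrightarrow\SL(2,\CC)^n/\{1,-1\}\longrightarrow
\aut(\GG(1,2n-1)\cap H^2)\longrightarrow\Gamma\longrightarrow1,
\]
where $\Gamma=\mathrm{S}(3)$ for $n=3$, $\Gamma\cong\ZZ/2\ZZ\times\ZZ/2\ZZ$ for
$n=4$, and $\Gamma=\{\id\}$ for $n\ge5$.}

\bigskip
We also list the matrices in this group. For $n\neq4$ the list agrees, in a
suitable basis, with the one that accompanies the theorem in \cite{PV}. For
$n=4$ the latter needs a correction, because the sequence does not split
(Remark \ref{split}).

\medskip
In the preprint version of \cite{PV}, the Lefschetz theorem, the exponential
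sequence and Kodaira vanishing are used to show that an automorphism of the
section is linear on $H^2$. That it then extends to the Grassmannian is not
argued separately. The journal version, which we know through the statements
quoted in \cite{A}, distinguishes the two assertions. V.\ Benedetti \cite{B}
studied the same varieties as bisymplectic Grassmannians, including their
vector fields and deformations. The closest later work is that of Benedetti
and L.\ Manivel \cite{BM}, who treat all smooth sections of this kind as
hyperplane sections of the symplectic Grassmannian. Their method for extending
an automorphism \cite[Section 3]{BM} is to linearise it by the Lefschetz
theorem and let it act on the Hilbert schemes of maximal and submaximal linear
subspaces. One then rules out an exchange between different families of
submaximal subspaces and concludes with Zariski's main theorem.

\medskip
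The proof below needs no Lefschetz or vanishing theorem, no Hilbert schemes
and no form of Zariski's main theorem. The submaximal subspaces need not be
followed under the automorphism, so $n=3$, where they come in two types, is
not a special case. The linear subspaces of largest dimension in the section
sweep out $n$ Segre varieties $\PP_1\times\PP_{2n-3}$. On each of these an
automorphism is a product of two projective transformations, and the second
factor prescribes one projection of the image of a general line. Two
projections determine a line, as in Monge's descriptive geometry, and this
gives the required matrix directly (Proposition \ref{extension}).

\medskip
This argument is our contribution. The use of linear subspaces goes back to
Chow, and the normal form of the pencil is due to R.\ Donagi \cite{D}. The
exceptional lines, the count of the lines through a point and the action of
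the group on the pencil come from \cite[Section 3]{PV}. We prove everything
that we use from these sources.

\section{Preliminary}

Throughout, $n\ge3$, $V=\CC^{2n}$, and
$\GG=\GG(1,2n-1)\subset\PP(\bigwedge^2V)$. We identify a line in $\PP(V)$ with
the corresponding two-dimensional subspace of $V$, and we write $p\wedge q$ for
the line spanned by $p$ and $q$. The subspace $H^2$ is given by a pencil
$\LL=\Span\{A,B\}$ of antisymmetric forms on $V$, and
\[
X:=\GG\cap H^2=\{p\wedge q\in\GG\mid A(p,q)=B(p,q)=0\}.
\]

We use the following textbook facts; see \cite{H} and \cite{Ha}.
\begin{enumerate}
\item[(a)] Two distinct lines of $\PP(V)$ meet iff the line joining their
Pl\"ucker points lies in $\GG$. Lines that meet pairwise are concurrent or
coplanar. Since the lines of a plane form only a $\PP_2$, a linear subspace of
dimension at least $3$ in $\GG$ consists of lines through one point.
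\item[(b)] The tangent space of $\GG$ at $x=p\wedge q$ is spanned by the
$p\wedge v$ and $q\wedge v$ with $v\in V$. So the hyperplane given by a form
$C$ is tangent to $\GG$ at $x$ iff $x\subseteq\ker C$.
\item[(c)] The canonical bundle of $\GG$ is $\mathcal{O}(-2n)$.
\item[(d)] A projective variety of degree one is a linear subspace, and an
isomorphism between projective spaces is linear.
\end{enumerate}

\begin{lemma}\label{linear}
Let $X$ and $X'$ be transversal linear sections of $\GG$ of codimension two.
An isomorphism $\phi:X\to X'$ maps linear subspaces onto linear subspaces. If
two lines $x,y\in X$ meet in $\PP(V)$, then so do $\phi(x)$ and $\phi(y)$.
\end{lemma}
\emph{Proof.} By adjunction the canonical bundles of $X$ and $X'$ are the
restrictions of $\mathcal{O}(2-2n)$. They correspond under $\phi$, so $\phi$
preserves the degree of every subvariety. The first claim follows from (d),
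and the second from the first and (a).
\hfill$\Box$

\section{$\GG(1,2n-1)\cap H^2$}

We assume from now on that $A$ is non-degenerate and that the monic polynomial
$\Pf(zA-B)/\Pf(A)$, of degree $n$ in $z$, has distinct roots
$\lambda_1,\ldots,\lambda_n$. Every monic polynomial of degree $n$ arises from
some pair $(A,B)$, as the forms in (\ref{normal}) below show. So a general
$H^2$ satisfies the assumption, and its roots are $n$ general points of $\CC$.

\medskip
Up to scalars, the degenerate members of $\LL$ are the forms $B-\lambda_iA$.
We put $V_i:=\ker(B-\lambda_iA)$ and $l_i:=\PP(V_i)$.

\begin{proposition}[Donagi \cite{D}]
The $V_i$ have dimension two and $V=V_1\oplus\ldots\oplus V_n$. There are bases
$(e_i,f_i)$ of the $V_i$ such that, with $\epsilon_i=e_i^*\wedge f_i^*$,
\begin{equation}\label{normal}
A=\sum\epsilon_i,\qquad B=\sum\lambda_i\epsilon_i.
\end{equation}
\end{proposition}
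\emph{Proof.} Each $V_i$ is non-zero and has even dimension. The $V_i$ are
eigenspaces of $A^{-1}B$ for distinct eigenvalues, so their sum is direct.
This proves the first claim. For $u\in V_i$ and $v\in V_j$ we have
$\lambda_iA(u,v)=B(u,v)=\lambda_jA(u,v)$. Hence different summands are
orthogonal for both forms, $A$ is non-degenerate on each, and we can choose the
bases with $A(e_i,f_i)=1$.
\hfill$\Box$

\bigskip
The $l_i$ are called the exceptional lines. Let
$W_i:=\bigoplus_{j\neq i}V_j$, and let $\pi_i:V\to W_i$ be the projection with
kernel $V_i$. By (\ref{normal}), $X$ contains the Segre variety
\[
D_i:=\{u\wedge w\mid u\in l_i,\ w\in\PP(W_i)\}\cong l_i\times\PP(W_i)
\subset\PP(V_i\otimes W_i).
\]

\begin{proposition}\label{segre}
The section $X$ is transversal and irreducible. A line of $X$ meets $l_i$ iff
it belongs to $D_i$. The linear subspaces of dimension $2n-3$ in $X$ are
exactly the fibres $\{u\}\times\PP(W_i)$ of $D_1,\ldots,D_n$.
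\end{proposition}
\emph{Proof.} No exceptional line belongs to $X$, because $A(e_i,f_i)=1$. By
(b), no hyperplane of the pencil is tangent to $\GG$ at a point of $X$, which
is transversality.

\medskip
The lines of $X$ through a point $p$ form the space $\PP(p^\perp/\CC p)$, where
$p^\perp$ is the common kernel of $A(p,\cdot)$ and $B(p,\cdot)$. For $p\in l_i$
we have $p^\perp=\CC p\oplus W_i$, so this space is
$\{p\}\times\PP(W_i)\cong\PP_{2n-3}$. For $p\notin\bigcup l_i$ the two linear
forms are independent, and it is a $\PP_{2n-4}$. Since $2n-3\ge3$, the last two
claims follow with (a). Finally, these $\PP_{2n-4}$ form a projective bundle
over $\PP(V)\setminus\bigcup l_i$ that maps onto $X$, so $X$ is irreducible.
\hfill$\Box$

\bigskip
We need one more family of lines. For every non-zero $a\in\CC^n$ with
$\sum a_i=\sum\lambda_ia_i=0$, the line
\[
x_a:=\Big(\sum e_i\Big)\wedge\Big(\sum a_if_i\Big)
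\]
belongs to $X$.

\begin{lemma}\label{span}
An antisymmetric form $C$ that vanishes on all lines of $X$ lies in $\LL$.
\end{lemma}
\emph{Proof.} Vanishing on the $D_i$ gives $C=\sum c_i\epsilon_i$. Vanishing on
the $x_a$ says that $\sum c_ia_i=0$ whenever $\sum a_i=\sum\lambda_ia_i=0$.
Hence $(c_1,\ldots,c_n)$ is a linear combination of $(1,\ldots,1)$ and
$(\lambda_1,\ldots,\lambda_n)$.
\hfill$\Box$

\bigskip
We come to the main step. It costs nothing to allow a second section $X'$ that
satisfies our assumption. Its data will carry primes.

\begin{proposition}\label{extension}
Every isomorphism $\phi:X\to X'$ is induced by some $T\in\GL(V)$, which is
unique up to a scalar.
\end{proposition}
\emph{Proof.} Every point of $\PP(V)$ is the intersection of two lines of $X$,
which gives uniqueness. We construct $T$ in three steps.

\medskip
\noindent\emph{$1^{st}$ Step: The Segre varieties.}
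By Proposition \ref{segre}, the $D_i$ are the irreducible components of the
union of all linear $\PP_{2n-3}$ in $X$. Apply Lemma \ref{linear} to $\phi$
and $\phi^{-1}$. After renumbering the exceptional lines of $X'$ we have
$\phi(D_i)=D_i'$, and $\phi$ maps each fibre $\{u\}\times\PP(W_i)$ onto a fibre
$\{u'\}\times\PP(W_i')$.

A line in a Segre variety has bidegree $(1,0)$ or $(0,1)$, so it lies in a
fibre of one of the two projections. Therefore $\phi$ also maps each line
$l_i\times\{w\}$ onto a line $l_i'\times\{w'\}$. Thus $\phi|_{D_i}$ is a product
of two isomorphisms. By (d) there is a linear isomorphism $T_i:W_i\to W_i'$
with
\begin{equation}\label{product}
\phi(u\wedge w)=u'\wedge T_iw\qquad\mbox{for }u\in l_i,\ w\in\PP(W_i).
\end{equation}
For $j\neq i$ the line $u\wedge w$ belongs to $D_j$ iff $w\in l_j$. Hence
$T_iV_j=V_j'$.

\medskip
\noindent\emph{$2^{nd}$ Step: Gluing $T_1$ and $T_2$.}
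Both maps send $R:=W_1\cap W_2$ onto $R':=W_1'\cap W_2'$. Fix $u\in l_1$ and
$v\in l_2$. For $0\neq r\in R$ the lines $u\wedge r$ and $v\wedge r$ meet, so
their images $u'\wedge T_1r$ and $v'\wedge T_2r$ meet as well. As
$V=V_1'\oplus V_2'\oplus R'$, this forces $T_1r$ and $T_2r$ to be proportional.
Every non-zero vector of $R$ is thus an eigenvector of $T_2^{-1}T_1|_R$, and
after rescaling $T_2$ we have $T_1|_R=T_2|_R$.

Let $T$ be the linear map on $V=W_1+W_2$ that restricts to $T_1$ and $T_2$. It
maps each $V_j$ onto $V_j'$, so it is invertible.

\medskip
\noindent\emph{$3^{rd}$ Step: Two projections.}
Let $x\in X$ satisfy $x\cap(V_1\oplus V_2)=0$, and let $i\in\{1,2\}$. Since
$x\notin D_i$, the line $\phi(x)$ does not meet $l_i'$. Each point $p$ of $x$
lies on a line $u\wedge\pi_ip$ with $u\in l_i$. By Lemma \ref{linear} and
(\ref{product}), $\phi(x)$ meets $u'\wedge T\pi_ip$, and $\pi_i'$ sends the
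point of intersection to the point $T\pi_ip$. So the line $\pi_i'\phi(x)$
contains, and hence equals, the line $T\pi_ix$. In other words,
\[
\phi(x)+V_i'=T(x+V_i).
\]
The sum $x+V_1+V_2$ is direct, so
\[
\phi(x)\subseteq T(x+V_1)\cap T(x+V_2)=Tx,
\]
that is, $\phi(x)=Tx$.

The lines $x$ just considered form an open subset of $X$. It contains any
$x_a$ with $a_3=1$, since such a line projects isomorphically onto $V_3$; and
such an $a$ exists because $\lambda_1\neq\lambda_2$. As $X$ is irreducible,
$\phi$ and $T$ agree on all of $X$.
\hfill$\Box$

\bigskip
By Proposition \ref{extension} and Lemma \ref{span}, $\aut(X)$ is the
stabiliser of $\LL$ in $\PP\GL(V)$. A matrix $T$ that preserves $\LL$ permutes
the kernels $V_i$ of its degenerate members. It therefore has the form
\[
T=P_\sigma\cdot\diag(t_1,\ldots,t_n),\qquad
\sigma\in\mathrm{S}(n),\ t_i\in\GL(2,\CC),
\]
where $P_\sigma e_i=e_{\sigma(i)}$ and $P_\sigma f_i=f_{\sigma(i)}$. A matrix of
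this form pulls $A$ and $B$ back to
\[
T^*A=\sum(\det t_i)\,\epsilon_i,\qquad
T^*B=\sum\lambda_{\sigma(i)}(\det t_i)\,\epsilon_i.
\]
So it preserves $\LL$ iff there are $\alpha,\beta,\gamma,\delta\in\CC$ with
\begin{equation}\label{moebius}
\det t_i=\gamma\lambda_i+\delta
\quad\mbox{and}\quad
\lambda_{\sigma(i)}=\frac{\alpha\lambda_i+\beta}{\gamma\lambda_i+\delta}
\qquad\mbox{for }i=1,\ldots,n.
\end{equation}
Here $\alpha\delta-\beta\gamma\neq0$, because the $\lambda_{\sigma(i)}$ are
distinct.

\medskip
Let $\Gamma\subseteq\mathrm{S}(n)$ be the group of those permutations of
$\lambda_1,\ldots,\lambda_n$ that are induced by projective transformations of
$\PP_1$. By (\ref{moebius}) the homomorphism $T\mapsto\sigma$ has image
$\Gamma$. If $\sigma=\id$, the transformation in (\ref{moebius}) has three fixed
points, so $\beta=\gamma=0$ and $\alpha=\delta$. The condition is then just that
all $\det t_i$ are equal. Rescaling $T$ makes them $1$ and fixes $T$ up to sign.
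The kernel is therefore $\SL(2,\CC)^n/\{1,-1\}$. With the classical
computation of $\Gamma$ in Lemma \ref{cross}, this proves

\begin{theorem}\label{main}
Let $n\ge3$ and let $\lambda_1,\ldots,\lambda_n$ be distinct. The automorphism
group of $\GG(1,2n-1)\cap H^2$ is the subgroup of $\PP\GL(2n,\CC)$ formed by
the matrices $P_\sigma\cdot\diag(t_1,\ldots,t_n)$ that satisfy
{\rm(\ref{moebius})}, and there is an exact sequence
\[
1\longrightarrow\SL(2,\CC)^n/\{1,-1\}\longrightarrow
\aut(\GG(1,2n-1)\cap H^2)\longrightarrow\Gamma\longrightarrow1.
\]
If $H^2$ is general, then $\Gamma=\mathrm{S}(3)$ for $n=3$,
$\Gamma\cong\ZZ/2\ZZ\times\ZZ/2\ZZ$ for $n=4$, and $\Gamma=\{\id\}$ for
$n\ge5$.
\end{theorem}

\bigskip
The second paragraph of \cite[Theorem 3.5]{PV} identifies the automorphism
group with the subgroup $G$ of $\PP\GL(2n,\CC)$ formed by the
$P_\sigma\cdot\diag(t_1,\ldots,t_n)$ with $\sigma\in\Gamma$ and all
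$t_i\in\SL(2,\CC)$. We compare the two descriptions.

\begin{remark}\label{split}
Let $H^2$ be general. For $n\neq4$ we have $\aut(X)=G$ in a suitable basis. For
$n=4$ the sequence of Theorem \ref{main} does not split, and $\aut(X)$ is not
isomorphic to $G$.
\end{remark}
\emph{Proof.} For $n\ge5$ there is nothing to prove. For $n=3$ the pencil
consists of the forms $\sum c_i\epsilon_i$ with
\[
(\lambda_2-\lambda_3)c_1+(\lambda_3-\lambda_1)c_2+(\lambda_1-\lambda_2)c_3=0.
\]
Rescaling the $e_i$ turns this into $c_1+c_2+c_3=0$, and in the new basis every
$P_\sigma$ preserves $\LL$.

\medskip
Let $n=4$, and suppose that $S,T\in\GL(V)$ represent generators of a subgroup
of $\aut(X)$ that maps isomorphically onto $\Gamma$. Then $S^2$ and $T^2$ are
scalars and $ST=\kappa TS$ with $\kappa\in\CC^*$. From $S^2T=\kappa^2TS^2$ we
get $\kappa=\pm1$. As $-1$ acts trivially on forms, $S^*$ and $T^*$ commute on
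$\LL$. Their squares are scalars, so in some basis of $\LL$ both are multiples
of $\diag(1,\pm1)$. Hence they generate a group of order at most two on
$\PP(\LL)$. This is impossible, since they permute the four degenerate members
through a group of order four.

The group $\SL(2,\CC)^4/\{1,-1\}$ is generated by copies of the divisible
group $(\CC,+)$, so it has no proper subgroup of finite index. It is therefore
the smallest subgroup of finite index in both $G$ and $\aut(X)$. It has a
complement in $G$, formed by the $P_\sigma$, and none in $\aut(X)$.
\hfill$\Box$

\section{Appendix: Cross Ratios}

We include the proof of the classical fact used in Theorem \ref{main}.

\begin{lemma}\label{cross}
For general $\lambda_1,\ldots,\lambda_n$ the group $\Gamma$ is $\mathrm{S}(3)$
if $n=3$, the Klein four-group if $n=4$, and trivial if $n\ge5$.
\end{lemma}
\emph{Proof.} Any three distinct points of $\PP_1$ can be mapped to any other
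three, which settles $n=3$. For $n\ge4$ a permutation $\sigma$ lies in $\Gamma$
iff it preserves all cross ratios,
\[
(\lambda_i,\lambda_j;\lambda_k,\lambda_m)=
(\lambda_{\sigma(i)},\lambda_{\sigma(j)};\lambda_{\sigma(k)},\lambda_{\sigma(m)}).
\]
There are finitely many such equations, so at a general point only those hold
that are identities of rational functions. A cross ratio depends on each of its
four variables. Hence $\sigma$ maps every four-element subset of
$\{1,\ldots,n\}$ to itself, and for $n\ge5$ this gives $\sigma=\id$. For $n=4$
the three double transpositions preserve the cross ratio $\rho$. No other
non-trivial permutation does, since the orbit of $\rho$ under $\mathrm{S}(4)$
consists of the six functions $\rho^{\pm1}$, $(1-\rho)^{\pm1}$ and
$(1-1/\rho)^{\pm1}$.
\hfill$\Box$

\end{document}
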